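\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{setupa}{\bf The Setup for \S 3.1}
\newtheorem*{setupb}{\bf The Setup for \S 3.2 and \S 3.3}

\newcommand{\Strat}{{\rm Strat}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\perf}{{\rm perf}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\gen}{{\bar\eta}}

\begin{document}
\title[Specialization of the monodromy group]{The Specialization of the
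Monodromy Group of a Stratified Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in a smooth projective family over an algebraically closed field
$k\neq\bar\F_p$ of characteristic $p$, the generic monodromy group of a
relative stratified bundle is attained on a dense set of closed fibres. In
particular, the equicharacteristic $p$-curvature conjecture studied by Esnault
and Langer holds over $k$ with no condition on the orders of the monodromy
groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\to S$ be a smooth family of connected varieties in characteristic $0$,
and let $E$ be a vector bundle on $X$ with a flat connection relative to $S$.
Andr\'e \cite{An} and Hrushovski \cite{Hr} proved that if $E$ has finite
monodromy on every closed fibre, then it has finite monodromy on the geometric
generic fibre. This is the equicharacteristic analogue of the $p$-curvature
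conjecture. For linear differential equations on the line one knows more: the
generic Galois group, finite or not, is attained on a dense set of closed
fibres (\cite{Hr}, \cite{FW}).

Now let $k$ be an algebraically closed field of characteristic $p>0$, $S$ be a
smooth connected $k$-variety with geometric generic point $\gen$, and
$f:X\to S$ be smooth with geometrically connected fibres. Flat connections are
then replaced by the category $\Strat(X/S)$ of \emph{relative stratified
bundles}, i.e.\ vector bundles on $X$ with an action of the full ring
$D_{X/S}$ of relative differential operators. For $E\in\Strat(X/S)$ and a
geometric point $t$ of $S$, the restriction $E_t$ generates a Tannakian
category. Its group $G_t$ is the \emph{monodromy group} of $E_t$.

Esnault and Langer \cite{EL} asked, for projective $f$, whether $G_\gen$ is
finite when all $G_s$ with $s\in S(k)$ are finite. They proved this if
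$k\neq\bar\F_p$ and the orders of the $G_s$ are prime to $p$. They also derived
a counterexample over $\bar\F_2$ from a construction of Laszlo \cite{Las}.
Battiston \cite{Ba} proved the statement for uncountable $k$, and gave
counterexamples with non-proper $f$ over countable fields. To our knowledge the
projective case has remained open over every countable field
$k\neq\bar\F_p$. We settle it as a special case of the following theorem, which
puts no restriction on the monodromy groups.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of characteristic $p$ which is not
algebraic over $\F_p$. Let $f:X\to S$ be a smooth projective morphism with
geometrically connected fibres to a smooth connected $k$-variety, and let
$E\in\Strat(X/S)$. Then the points $s\in S(k)$ for which $G_s$ has the same
dimension and the same group of components as $G_\gen$ are Zariski dense in
$S$.
\end{thm}

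More precisely, after a generically finite base change $G_\gen$ spreads out to
a group scheme $\cG$ with $G_s\subseteq\cG_s$, and we prove that
$G_s=\cG_s$ on a dense set (\ref{precise}).

Any single representation of $\cG$ has the same stable subspaces under $G_s$
and $\cG_s$ for $s$ in a dense open subset. By a group-theoretic criterion
(\ref{criterion}), this leaves three ways for $G_s$ to be too small. It can lie
in the kernel of a character, it can have finite image in a simple quotient, or
its image in a product of two simple quotients can be the graph of a power of
Frobenius. Each of these is an infinite list of conditions on $s$. The
characters are handled by N\'eron's specialization argument \cite{Ne}. The idea
of isolating the characters from a bounded part of the problem is taken from
\cite{Hr}. The other two lists do not occur in characteristic $0$. We exclude
them by choosing an imperfect field $K$ with perfect closure $k$, and measuring
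the inseparability over $K$ of the moduli points of the Frobenius descents of a
simple object. Either this inseparability grows, and then it bounds the power of
Frobenius, or the object is constant along $S$ in a formal neighbourhood of each
fibre. The second case rests on an argument of Gieseker
\cite[Proposition 1.5]{Gi}, and is an infinitesimal counterpart of the homotopy
sequence of \cite{dS2}. The use of moduli spaces for stratified bundles comes
from \cite{EM}.

We record two consequences. The first answers the question above.

\begin{cor}\label{pcurv}
In the situation of \ref{main}, suppose that $G_s$ is finite for all
$s\in S(k)$. Then $G_\gen$ is finite, and the orders of the groups $G_s$ are
bounded.
\end{cor}

\begin{cor}\label{curves}
Let $f$ and $E$ be as in \ref{main}, but with $k=\bar\F_p$ and $\dim S\geq1$.
Then there is an integral curve in $S$ whose geometric generic point $t$
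satisfies $\dim G_t=\dim G_\gen$ and $\pi_0(G_t)\cong\pi_0(G_\gen)$.
\end{cor}

\section{Preliminaries}

\subsection{The general criterion}
For an affine algebraic group $G$ over $k$ we write $G[n]$ for the kernel of the
$n$-th relative Frobenius. The following proposition will be our test for the
equality of two groups.

\begin{prop}\label{criterion}
Let $G$ be a smooth connected affine $k$-group with Lie algebra $\fg$ and
maximal torus $T$. Let $H\subseteq G$ be a smooth closed subgroup such that
$H[n]$ is normal in $G$ for some $n\geq1$.
\begin{enumerate}
\item Suppose that $G$ is generated by tori, and that no non-zero weight of $T$
on $\fg$ is divisible by $p^n$. If $H$ maps onto $G/R_u(G)$, then $H=G$.
\item Suppose that $G$ is simple and adjoint. Suppose that for each root, the
lattice spanned by its Weyl orbit has index in $X^*(T)$ not divisible by $p^n$.
Then $H$ is finite or $H=G$.
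\end{enumerate}
\end{prop}

\begin{proof}
The Lie algebra $\fh$ of $H$ is that of $H[n]$, so it is a $G$-submodule of
$\fg$. Moreover $H[n]$ acts trivially on $\fg/\fh$. Indeed, for a $k$-algebra
$A$, $h\in H[n](A)$ and $\xi\in\fg\otimes A\subseteq G(A[\epsilon])$, the
commutator of $h$ and $\xi$ is ${\rm Ad}(h)\xi-\xi$, and it lies in
$H[n](A[\epsilon])$.

Let $\lambda$ be a cocharacter of $H$ which acts trivially on $\fg/\fh$. Recall
from \cite[Proposition 2.1.8]{CGP} that the subgroup $U_G(\lambda)$ contracted
by $\lambda$ is smooth and connected, that its Lie algebra is the sum of the
positive weight spaces, and that $U_G(-\lambda)Z_G(\lambda)U_G(\lambda)$ is open
in $G$. Comparing Lie algebras gives $U_H(\pm\lambda)=U_G(\pm\lambda)$. So the
subgroup $N_\lambda$ generated by $U_G(\pm\lambda)$ lies in $H$. It is
normalized by $Z_G(\lambda)$, hence it is normal in $G$, and
$G=N_\lambda Z_G(\lambda)$.

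(1) The group $H$ has the same rank as $G$, so we may assume $T\subseteq H$.
The weights of $T$ on $\fg/\fh$ vanish on $T[n]$, hence they are zero. Choose a
cocharacter $\lambda$ of $T$ with $Z_G(\lambda)=Z_G(T)$. This group is the
product of $T$ and a unipotent group. Thus $N_\lambda T\subseteq H$ is normal in
$G$ with unipotent quotient. As $G$ is generated by tori, the quotient is
trivial.

(2) Suppose that $H$ is infinite. If $H^0$ were unipotent, $\fh$ would lie in
the Lie algebra of the unipotent radical of a Borel subgroup. Being $G$-stable,
it would also lie in that of an opposite Borel subgroup, and so be zero. Hence
there is a closed immersion $\lambda:\mathbb G_m\to H$, and we may assume that
it lands in $T$. If a root $\alpha$ were a weight of $\fg/\fh$, so would be all
its Weyl conjugates, and they would pair with $\lambda$ to multiples of $p^n$.
Since $\langle-,\lambda\rangle:X^*(T)\to\Z$ is surjective, this contradicts the
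hypothesis on the index. So $\lambda$ acts trivially on $\fg/\fh$, and
$N_\lambda$ is a non-trivial smooth connected normal subgroup of $G$. Thus $H=G$.
\end{proof}

\subsection{Stratified bundles}
Throughout, $F$ denotes the absolute Frobenius. Let $Y$ be a smooth connected
polarized projective variety over an algebraically closed field of
characteristic $p$. By a theorem of Katz \cite[Theorem 1.3]{Gi}, a stratified
bundle $W$ on $Y$ is the same as a sequence of vector bundles $(W_n)_{n\geq0}$
with isomorphisms $F^*W_{n+1}\cong W_n$. We need the following known results.

\begin{thm}\label{known}
\begin{enumerate}
\item {\rm(\cite[Proposition 1.7]{Gi})} If $W_n\cong W'_n$ for all $n\gg0$,
then $W\cong W'$.
\item {\rm(\cite[Corollary 12, Proposition 13, Theorem 15]{dS1})} Monodromy
groups of stratified bundles on $Y$ are smooth. Their finite quotients come from
connected Galois \'etale coverings of $Y$. Their unipotent quotients are finite.
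\item {\rm(\cite[\S2]{EM})} Each $W_n$ has numerically trivial Chern classes,
and hence the Hilbert polynomial of a trivial bundle. If $W$ is simple, then
$W_n$ is slope stable for $n\gg0$.
\end{enumerate}
\end{thm}

For a matrix representation $\rho$ and $j\geq0$, let $\rho^{[j]}$ be obtained by
raising all entries to the power $p^j$. It is the subrepresentation of
${\rm Sym}^{p^j}\rho$ spanned by the $p^j$-th powers. So if $\rho$ corresponds to
$W$, then $\rho^{[j]}$ corresponds to $W^{[j]}:=(F^{j*}W_n)_n$. By
\ref{known}\,(1),
\begin{equation}\label{twist}
W'\cong W^{[j]}\quad\Longleftrightarrow\quad W'_{n+j}\cong W_n
\text{ for all }n\gg0,\tag{$*$}
\end{equation}
and in that case $W'_{n+j}\cong W_n$ for all $n\geq0$. In particular $W^{[j]}$
determines $W$ up to isomorphism.

In the relative situation, Cartier descent attaches to $W\in\Strat(X/S)$ a
vector bundle on each Frobenius twist $X\times_{S,F^n}S$. Over the perfection
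$S^\perf$ the projections from these twists become isomorphisms. So we obtain
vector bundles $W_n$ on $X\times_SS^\perf$ with $F^*W_{n+1}\cong W_n$. A
geometric point $t$ of $S$ lifts uniquely to $S^\perf$, and the restrictions
$W_{n,t}$ form the sequence attached to $W_t$.

\section{The specialization theorem}

\subsection{The generic group and the stable subspaces}

\begin{setupa}
Let $f:X\to S$ and $E$ be as in \ref{main}, and put $G:=G_\gen$. To
\emph{shrink} $S$ means to replace it by a smooth connected $k$-variety which is
dominant and quasi-finite over $S$, keeping the geometric point $\gen$. This does
not affect the conclusion of \ref{main}, and it allows us to spread out any data
of finite type given over $\gen$. So we assume that $f$ has a section $x$ and
that $x^*E=O_S^r$. Then each $G_t$ is a subgroup of $\GL_r$.
\end{setupa}

\begin{lem}\label{spread}
After shrinking $S$, there is a smooth closed subgroup scheme
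$\cG\subseteq\GL_{r,S}$ with $\cG_\gen=G$ and $G_t\subseteq\cG_t$ for all
geometric points $t$. Given a representation $\cV$ of $\cG$ on a vector bundle,
after shrinking again there is $W\in\Strat(X/S)$ with $x^*W=\cV$ such that
$W_t$ corresponds to $\cV_t|_{G_t}$ for all $t$.
\end{lem}

In this situation we say that $W$ \emph{realizes} $\cV$.

\begin{proof}
Let $C$ be a finite direct sum of objects $E^{\otimes a}\otimes(E^\vee)^{\otimes b}$.
After shrinking, a subobject of $C_\gen$ extends to a subbundle $N\subseteq C$.
It is stable under $D_{X/S}$, because this holds generically and $C/N$ is torsion
free. By Chevalley's theorem we can choose $C$ and $N$ so that $G$ is the
stabilizer of $(x^*N)_\gen$. Let $\cG$ be the stabilizer of $x^*N$. It contains
every $G_t$, and by \ref{known}\,(2) it is smooth after shrinking.

The representation $\cV_\gen$ corresponds to a subquotient of some $C_\gen$.
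Extend it to a subquotient $W=N_1/N_2$ of $C$ as above. The subbundles $x^*N_i$
are $\cG$-stable since $\cG$ is flat, and the isomorphism
$(x^*W)_\gen\cong\cV_\gen$ spreads out.
\end{proof}

\begin{lem}\label{subspaces}
Suppose that $W$ realizes $\cV$. Then for all closed points $s$ in a dense open
subset of $S$, every $G_s$-stable subspace of $\cV_s$ is $\cG_s$-stable.
\end{lem}

\begin{proof}
Let $Q$ be the open subscheme of the relative Quot scheme of $W$ parametrizing
the locally free quotients which have the Hilbert polynomial of a trivial
bundle. It is of finite type over $S$. Let $N\subseteq W_Q$ be the universal
kernel. By \ref{known}\,(3), every subobject of $W_s$ is a fibre of $N$.

The set $Q'$ of points of $Q$ where the fibre of $N$ is stable under
differential operators is closed. Indeed, for local sections $\delta$ of
$D_{X_Q/Q}$ and $v$ of $N$, the image of $\delta v$ in $W_Q/N$ is non-zero on an
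open set. The complement of $Q'$ is the union of the images of these open sets
under the smooth map $X_Q\to Q$. Since $\cG\to S$ is smooth, the set $Q''$ of
points where the fibre of $x^*N$ is stable under $\cG$ is closed for the same
reason. The constructible set $Q'\setminus Q''$ has empty generic fibre because
$G_\gen=\cG_\gen$. So its image misses a dense open subset of $S$.
\end{proof}

\subsection{The Frobenius twists at a separable point}

\begin{setupb}
Let $\Sigma\subseteq\Strat(X/S)$ be a finite set of objects which are simple on
$X_\gen$, and let $L^1,\dots,L^d\in\Strat(X/S)$ have rank one. Fix a relative
polarization. Stability is an open condition, and a bundle is slope stable if its
Frobenius pull back is. So by \ref{known}\,(3), after passing to an open subset
of $S$, there is $n_0$ such that $W_{n,t}$ is slope stable for all $W\in\Sigma$,
all $n\geq n_0$ and all geometric points $t$.

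As $k\neq\bar\F_p$, we can choose an algebraically closed subfield $k_0$ and an
element $\theta\notin k_0$ such that $k$ is algebraic over $k_0(\theta)$. Let $K$
be the separable closure of $k_0(\theta)$ in $k$, and let $\partial=d/d\theta$ be
its derivation over $k_0$. Then $k=\bigcup_eK^{1/p^e}$. Replacing $\theta$ by some
$\theta^{1/p^e}$, we may assume that $f$, $x$, the polarization and the line
bundles underlying the $L^i$ come from a model $X_K\to S_K$ over $K$. (The
stratifications need not be defined over $K$.) Note that $S^\perf$ is also the
perfection of $S_K$, and that $S_K(K)\subseteq S(k)$.
\end{setupb}

Let $M\to S_K$ be the relative moduli space of stable sheaves which have the
Hilbert polynomial of a trivial bundle, of the ranks occurring in $\Sigma$. It is
quasi-projective over $S_K$ \cite[Theorem 4.1]{La}, and it is the base of a
${\rm PGL}$-torsor whose total space is open in a Quot scheme
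\cite[Proposition 6.4]{Ma}. Hence, for a strictly henselian local ring $A$ over
$S_K$, the set $M(A)$ consists of the isomorphism classes of flat families of such
sheaves on $X_A$.

For $W\in\Sigma$ and $n\geq n_0$, the bundle $W_n$ defines an $S_K$-morphism
$$w_n:S^\perf\to M.$$
We call $W$ \emph{horizontal} if every $w_n$ factors through a section
$S_K\to M$. For $s\in S_K(K)$ let $e_n(W,s)$ be the least $e\geq0$ such that the
point $w_n(s)\in M(k)$ lies in $M(K^{1/p^e})$. The main step of the proof is the
following.

\begin{prop}\label{twists}
There are a dense open subset $U\subseteq S_K$ and finitely many functions
$g_a\in O(U)$, with $dg_a\neq0$ in $\Omega^1_{U/k_0}$, which have the following
property. If $s\in U(K)$ and $\partial(g_a(s))\neq0$ for all $a$, then for all
$W,W'\in\Sigma$ and all $j\geq0$,
$$W'_s\cong W_s^{[j]}\quad\Longrightarrow\quad W'_\gen\cong W_\gen^{[j]}.$$
\end{prop}

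\begin{proof}
Apply \ref{function} below to each non-horizontal member of $\Sigma$. This gives
$U$ and the $g_a$. By \ref{growth}\,(1) there is one index $m\geq n_0$ such that
$e_m(W,s)\geq1$ for all non-horizontal $W\in\Sigma$ and all $s$ as in the
statement. By \ref{growth}\,(2) there is $J$ with $e_m(W,s)\leq J$ for all
$W\in\Sigma$ and all $s\in S_K(K)$.

Consider the finitely many triples $(W,W',j)$ with $j<J$ and
$W'_\gen\not\cong W_\gen^{[j]}$. For each of them, (\ref{twist}) gives an
$n\geq n_0$ such that $w'_{n+j}$ and $w_n$ differ at $\gen$. We make $U$ smaller
so that they differ at all its points. This proves the implication for $j<J$.

Now let $j\geq J$ and $W'_s\cong W_s^{[j]}$. Then $w'_{n+j}(s)=w_n(s)$ for all
$n\geq n_0$. If $W'$ were not horizontal, \ref{growth}\,(1) would give
$$j+1\leq e_{m+j}(W',s)=e_m(W,s)\leq J.$$
So $W'$ is horizontal. Then $e_m(W,s)=e_{m+j}(W',s)=0$, so $W$ is horizontal as
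well, and \ref{rigid} applies.
\end{proof}

\begin{lem}\label{growth}
Let $W\in\Sigma$ and $n\geq n_0$.
\begin{enumerate}
\item If $e_n(W,s)\geq1$, then $e_{n+j}(W,s)\geq j+1$ for all $j\geq0$.
\item The numbers $e_n(W,s)$, $s\in S_K(K)$, are bounded. They are zero if $W$ is
horizontal.
\end{enumerate}
\end{lem}

\begin{proof}
Put $e=e_{n+1}(W,s)$ and $K'=K^{1/p^e}$, and let $Y$ be the fibre of $X_K$ over
$s$. Since $K'$ is separably closed, $W_{n+1,s}$ descends to $Y_{K'}$. The
absolute Frobenius of $Y_{K'}$ factors through the projection
$Y_{K'}\to Y_{K''}$, where $K''$ is the compositum of $K$ and $K'^p$. So
$W_{n,s}\cong F^*W_{n+1,s}$ descends to $Y_{K''}$. Thus
$e_n(W,s)\leq\max(e-1,0)$, and (1) follows by induction.

Since $M$ is of finite type over $S_K$, the map $w_n$ factors through
$S_K^{1/p^c}$ for some $c$, with $c=0$ if $W$ is horizontal. The lift of $s$ to
$S_K^{1/p^c}$ is a $K^{1/p^c}$-point. This gives (2).
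\end{proof}

\begin{lem}\label{function}
If $W\in\Sigma$ is not horizontal, there are $m\geq n_0$, a dense open subset
$U\subseteq S_K$ and $g\in O(U)$ with $dg\neq0$ in $\Omega^1_{U/k_0}$, such that
$e_m(W,s)\geq1$ whenever $s\in U(K)$ and $\partial(g(s))\neq0$.
\end{lem}

\begin{proof}
Choose $m$ such that $w_m$ does not factor through $S_K$. As $S_K$ is normal, a
local function on $S^\perf$ which lies in the function field $K(S_K)$ is a local
function on $S_K$. So there is a function $\varphi$ on an affine open subset of
$M$, with non-empty inverse image $U^\perf$, such that
$w_m^*\varphi\notin K(S_K)$. Let $c\geq1$ be minimal with
$g:=(w_m^*\varphi)^{p^c}\in K(S_K)$. Then $g\in O(U)$, and $g$ is not a $p$-th
power in $K(S_K)$. Since $k_0$ is perfect, $dg\neq0$. If $e_m(W,s)=0$, then
$g(s)=\varphi(w_m(s))^{p^c}$ lies in $K^p$, so $\partial(g(s))=0$.
\end{proof}

\begin{lem}\label{rigid}
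Let $W,W'\in\Sigma$ be horizontal. If $W'_s\cong W_s^{[j]}$ for one point
$s\in S(k)$, then $W'_\gen\cong W_\gen^{[j]}$.
\end{lem}

\begin{proof}
Let $(A,\mathfrak m)$ be the complete local ring of $S$ at $s$. For $n\geq n_0$
the sections $w_n$ and $w'_n$ define vector bundles $\cW_n$ and $\cW'_n$ on
$X_A$. The absolute Frobenius commutes with all morphisms, so $F^*\cW_{n+1}$ and
$\cW_n$ are isomorphic on every geometric fibre. As $A$ is a domain and $M$ is
separated, they define the same point of $M(A)$. Hence $F^*\cW_{n+1}\cong\cW_n$,
and the same holds for the $\cW'_n$.

The map $F^N:X_A\to X_A$ sends the closed subscheme defined by
$\mathfrak m^{[p^N]}$ into the closed fibre $X_s$. The bundles $\cW_{n+N}$ and
$\cW'_{n+N+j}$ are isomorphic on $X_s$. Pulling back by $F^N$, we see that
$\cW_n$ and $\cW'_{n+j}$ are isomorphic modulo $\mathfrak m^{[p^N]}$. Since $N$ is
arbitrary, $w_n$ and $w'_{n+j}$ agree on $\Spec A$, and therefore on $S$. We
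conclude by (\ref{twist}).
\end{proof}

\subsection{The characters}
For $\lambda\in\Z^d$ put $L^\lambda:=\bigotimes_i(L^i)^{\otimes\lambda_i}$. We now
produce points which satisfy the hypothesis of \ref{twists} and at which no
$L^\lambda$ becomes trivial.

\begin{prop}\label{points}
Let $U\subseteq S_K$ be dense and open, and let $g_a\in O(U)$ be finitely many
functions with $dg_a\neq0$ in $\Omega^1_{U/k_0}$. Then there is a Zariski dense
set of points $s\in U(K)$ such that
\begin{enumerate}
\item $\partial(g_a(s))\neq0$ for all $a$;
\item if the stratified bundle $L^\lambda_\gen$ is non-trivial, so is
$L^\lambda_s$.
\end{enumerate}
\end{prop}

\begin{proof}
The hypotheses pass to dense open subsets of $U$. So it is enough to find one
point, and we are free to make $U$ smaller.

First we deal with those $\lambda$ for which $L^\lambda_\gen$ is non-trivial but
its underlying line bundle is trivial. By \ref{known}\,(1) there is a least
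$n=n(\lambda)\geq1$ with $L^\lambda_{n,\gen}$ non-trivial. As $F^*$ is the $p$-th
power on line bundles, $L^\lambda_{n,\gen}$ lies in the finite group
$\Pic(X_\gen)[p]$. Since $\Pic_{X/S}$ is separated, the bundles
$L^\lambda_{n(\lambda)}$ define only finitely many maps $S^\perf\to\Pic_{X/S}$,
none of them zero. After removing their zero loci from $U$, condition (2) holds
for these $\lambda$ at every point.

Next we arrange (1). We may assume that there is an \'etale map
$z=(z_1,\dots,z_q):U\to\A^q_K$. Then $\Omega^1_{U/k_0}$ is free on
$d\theta,dz_1,\dots,dz_q$. Write $dg_a=g_{a0}\,d\theta+\sum_ig_{ai}\,dz_i$. Since
$k_0$ is infinite, there is $c\in k_0^q$ such that all the functions
$h_a:=g_{a0}+\sum_ic_ig_{ai}$ are non-zero. We may assume that they are
invertible. Let $\tilde U\to U$ be the pull back along $z$ of the universal
homeomorphism
$$\A^q_K\to\A^q_K,\qquad(b_i)_i\mapsto(c_i\theta+b_i^p)_i.$$
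Then $\tilde U$ is geometrically connected and \'etale over $\A^q_K$. If $s$ is
the image of a point of $\tilde U(K)$, then $\partial(z_i(s))=c_i$. Hence
$\partial(g_a(s))=h_a(s)\neq0$.

It remains to find a point of $\tilde U(K)$ at which the line bundle underlying
$L^\lambda$ is non-trivial whenever it is so generically. This is N\'eron's
argument \cite{Ne}, which we recall. Choose a finitely generated subfield
$K_1\subseteq K$ containing $\theta$ over which the map $\tilde U\to\A^q_K$, the
pulled back family, its section and the line bundles underlying the $L^i$ are
defined. Call the resulting family $Y\to B$. The group scheme
$P=\Pic^\tau_{Y/B}$ is projective over $B$ \cite[\S8.4]{BLR}, and our line bundles
define sections of it by \ref{known}\,(3). The group $\Gamma=P(B)$ is finitely
generated by the Lang--N\'eron theorem \cite[Chapter 6]{Lg}.

Fix a prime $\ell\neq p$. Multiplication by $\ell$ on $P$ is finite \'etale. Up to
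translation there are only finitely many of the \'etale $B$-schemes
$[\ell]^{-1}(\gamma)$, $\gamma\in\Gamma$, so one connected Galois \'etale covering
$B'\to B$ splits all of them. The infinite finitely generated field $K_1$ is
Hilbertian \cite[Theorem 13.4.2]{FJ}. Applying this to the \'etale map
$B'\to\A^q_{K_1}$, we find a closed point $b\in B$ such that $\kappa(b)/K_1$ is
separable, the fibre $B'_b$ is connected, and no non-zero torsion element of
$\Gamma$ vanishes at $b$.

Let $I=\{\gamma\in\Gamma:\gamma(b)=0\}$, and let $\gamma\in I$. Since $B'_b$ is
connected, the $\kappa(b)$-point $0$ of $[\ell]^{-1}(\gamma)$ extends to a section
over $B$. This section lies in $I$. Thus $I=\ell I$. As $I$ is finitely generated
and torsion free, $I=0$. Finally $\kappa(b)$ embeds into $K$ over $K_1$, because
$K$ is separably closed. This gives the required point.
\end{proof}

\subsection{The general case}
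We return to the setting of \S3.1, with $\cG$ as in \ref{spread}. After shrinking
$S$, the map $G\to\pi_0(G)$ extends to a homomorphism from $\cG$ onto the constant
group $\pi_0(G)$ whose kernel has connected fibres. So \ref{main} follows from the
next theorem.

\begin{thm}\label{precise}
The points $s\in S(k)$ with $G_s=\cG_s$ are Zariski dense in $S$.
\end{thm}

\begin{proof}
\emph{Reduction to connected $G$.} By \ref{known}\,(2), the group $\pi_0(G)$
comes from a connected Galois \'etale covering of $X_\gen$. After shrinking, it
extends to an \'etale covering $\pi:Y\to X$ with geometrically connected fibres
over $S$ and with a section above $x$. By \ref{cover} below, $\pi^*E$ has generic
monodromy group $G^0$. The connected case then gives a dense set of $s$ with
$\dim G_s\geq\dim G$, i.e.\ with $G_s\supseteq\cG_s^0$. Apply \ref{spread} and
\ref{subspaces} to the regular representation of $\pi_0(G)$. The span of the image
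of $G_s$ in this representation is $G_s$-stable, hence $\cG_s$-stable. So $G_s$
maps onto $\pi_0(G)$. From now on $G$ is connected.

\emph{Spreading out.} Let $R$ be the connected reductive $k$-group with
$G/R_u(G)\cong R_\gen$. Let $\mathbb G_m^d=R/[R,R]$, and let $R_1,\dots,R_m$ be the
simple factors of the adjoint group of $R$. We give each $R_i$ its split
$\F_p$-structure, with Frobenius endomorphism $\Phi$. By \ref{known}\,(2), $G$ has
no non-trivial unipotent quotient. So $G$ is generated by tori, and is the image
of the multiplication map from a finite product of subtori. We spread out this
map, a maximal torus, the unipotent radical and the projection to $R$. After
shrinking $S$ we then have a homomorphism $\cG\to R_S$ such that for all
$s\in S(k)$:
\begin{itemize}
\item $\cG_s$ is connected and generated by tori, and $\cG_s/R_u(\cG_s)=R$;
\item the weights of a maximal torus of $\cG_s$ on its Lie algebra do not depend
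on $s$.
\end{itemize}
Fix $n$ so large that the numerical hypothesis of \ref{criterion}\,(1) holds for
all $\cG_s$, and that of \ref{criterion}\,(2) holds for all $R_i$.

Let $H_{i,s}$ be the image of $G_s$ in $R_i$. The group $\cG$ acts by conjugation
on the coordinate rings of $\cG[n]$ and of the $R_i[n]$. The ideals of $G_s[n]$
and $H_{i,s}[n]$ are $G_s$-stable. So by \ref{spread} and \ref{subspaces} we may
assume that for all $s\in S(k)$
\begin{equation}\label{normal}
G_s[n]\text{ is normal in }\cG_s,\qquad H_{i,s}[n]\text{ is normal in }R_i.
\tag{$**$}
\end{equation}

\emph{The choice of $s$.} For each $i$ choose a non-trivial absolutely simple
representation $\rho_i$ of $R_i$ defined over $\F_p$. By the isogeny theorem
\cite[\S9.6]{Sp}, an isogeny $R_i\to R_{i'}$ is determined, up to an inner
automorphism, by a bijection of the simple roots together with a power of $p$ for
each simple root. As the root systems are irreducible, the bijection determines
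the ratios of these powers. So there is a finite set of isogenies
$\varphi:R_i\to R_{i'}$ such that every isogeny is conjugate to some
$\Phi^a\circ\varphi$ with $a\geq0$.

We regard the $\rho_i$ and all the $\rho_{i'}\circ\varphi$ as representations of
$\cG$. After shrinking, they are realized by a finite set $\Sigma$ of objects,
which are simple on $X_\gen$. Likewise the standard characters of $\mathbb G_m^d$
are realized by objects $L^1,\dots,L^d$. We are now in the setting of \S3.2. By
\ref{twists} and \ref{points} there is a dense set of $s\in S(k)$ such that
\begin{enumerate}
\item[(a)] if $W,W'\in\Sigma$, $j\geq0$ and $W'_s\cong W_s^{[j]}$, then
$W'_\gen\cong W_\gen^{[j]}$;
\item[(b)] no non-trivial character of $\mathbb G_m^d$ is trivial on $G_s$.
\end{enumerate}
We fix such a point and show that $G_s=\cG_s$.

\emph{The group $G_s$ maps onto each $R_i$.} Otherwise $H_{i,s}$ is finite, by
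(\ref{normal}) and \ref{criterion}\,(2). Let $W\in\Sigma$ realize $\rho_i$. The
bundles $W_{n',s}$ are stable for $n'\geq n_0$, so $W_s$ is simple. Hence $\rho_i$
restricts to a simple representation of the finite group $H_{i,s}$. Such a
representation can be defined over a finite field, so $W_s\cong W_s^{[j]}$ for
some $j\geq1$. By (a), $\rho_i\cong\rho_i^{[j]}$. This is impossible, since the
highest weight of $\rho_i$ is non-zero.

\emph{The group $G_s$ maps onto $\prod_iR_i$.} The abstract groups $R_i(k)$ are
simple and non-abelian. So if the claim fails, Goursat's lemma gives $i\neq i'$
such that the image $H$ of $G_s$ in $R_i\times R_{i'}$ is, on $k$-points, the
graph of an isomorphism $\alpha:R_i(k)\to R_{i'}(k)$. The kernel of $H\to R_i$ is
infinitesimal, so it is killed by $\Phi^b\circ{\rm pr}_{i'}$ for some $b$. Thus
$\Phi^b\circ\alpha$ is an isogeny, and it is conjugate to some
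$\Phi^a\circ\varphi$. It follows that
$$\rho_{i'}^{[b]}\cong(\rho_{i'}\circ\varphi)^{[a]}$$
as representations of $G_s$. We may cancel $\min(a,b)$ twists. Then (a) shows that
the same relation holds for $G$. This is impossible, since the two sides are
non-trivial and factor through the different factors $R_{i'}$ and $R_i$.

\emph{Conclusion.} By (b), $G_s$ maps onto $\mathbb G_m^d$. Its commutator
subgroup dies in $\mathbb G_m^d$ and maps onto $\prod_iR_i$. So $G_s$ maps onto
$\mathbb G_m^d\times\prod_iR_i$, and hence onto $R$, which is connected and
isogenous to this product. Now (\ref{normal}) and \ref{criterion}\,(1) give
$G_s=\cG_s$.
\end{proof}

The following standard fact was used in the first step.

\begin{lem}\label{cover}
Let $E$ be a stratified bundle with monodromy group $G$ on a smooth connected
projective variety $Z$ over an algebraically closed field. Let $\pi:Y\to Z$ be the
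covering attached to $\pi_0(G)$. Then $\pi^*E$ has monodromy group $G^0$.
\end{lem}

\begin{proof}
Let $H\subseteq G$ be the monodromy group of $\pi^*E$ at a point $y$ above the base
point $z$. The object $\pi_*O_Y$ corresponds to the regular representation of
$\pi_0(G)$ and becomes trivial on $Y$. So $H\subseteq G^0$. By Chevalley's
theorem, $H$ is the stabilizer of $N_y$ for some subobject $N\subseteq\pi^*C$, with
$C$ in the category generated by $E$. Then $\pi_*N$ is a subobject of
$C\otimes\pi_*O_Y$, so its fibre $\bigoplus_{y'\mapsto z}N_{y'}$ is $G$-stable. As
$G^0$ acts trivially on the fibre of $\pi_*O_Y$, it preserves each summand. Hence
$G^0\subseteq H$.
\end{proof}

\begin{proof}[Proof of \ref{pcurv}]
By \ref{main}, $\dim G_\gen=0$. By \ref{spread}, the order of $G_s$ is at most
that of $G_\gen$ for $s$ in a dense open subset of $S$. The complement of this
subset is a finite union of smooth connected locally closed subvarieties of
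smaller dimension, and we conclude by induction on $\dim S$.
\end{proof}

\begin{proof}[Proof of \ref{curves}]
After passing to an open subset, there is a smooth map $\theta:S\to\A^1_k$. Let
$k'$ be an algebraic closure of $k(\theta)$, and let $S'$ be a connected component
of $S\times_{\A^1_k}\Spec k'$. It is a smooth $k'$-variety with the same geometric
generic point as $S$. Every $k'$-point of $S'$ is a geometric generic point of a
curve in $S$. So it suffices to apply \ref{main} over $k'$.
\end{proof}

\end{document}
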